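\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\varepsilon}
\title{Tur\'an problems for suspension of a tree:\\ the linear range and unbalanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree whose color classes have sizes $k\le \ell$, and let $\widehat T$ be the join of $T$ and a single vertex. Zhu, Wang, Zhang and Zhang proved a sharp bound $\ex(n,\widehat T)\le f(n,k)$ for $\ell\le k+1$ and $n\ge 4(4k)^6$, and conjectured that it holds for every tree when $n$ is large. We prove their bound for all $n\ge Ck$, where $C$ is an absolute constant. This range is optimal up to the value of $C$. We also disprove the conjecture for every $k\ge2$ and every $\ell\ge k+2$, so the condition on the color classes is optimal as well. For arbitrary trees we show that $\ex(n,\widehat T)\le n^2/4+(k-1)n/2$ when $n\ge C|T|$, and that this is sharp for every $k$.
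\end{abstract}

\section{Introduction}
A graph is $H$-free if it has no subgraph isomorphic to $H$, and the Tur\'an number $\ex(n,H)$ is the greatest number of edges in an $H$-free graph of order $n$. For non-bipartite $H$, the Erd\H{o}s--Stone--Simonovits Theorem gives the leading term of $\ex(n,H)$. Exact values are usually obtained by the stability method of Simonovits \cite{Sim}, and they typically require $n$ to be much larger than $H$.

The suspension $\widehat H$ is the join of $H$ and one new vertex, which we call the apex. Thus a graph is $\widehat H$-free exactly when all its neighborhoods are $H$-free. Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} determined $\ex(n,\widehat{kK_2})$ for $n\ge 50k^2$. Yuan \cite{Yuan} determined $\ex(n,\widehat{C_{2k}})$ for large $n$, and DeBiasio and Wimbish \cite{DW} asked for an extension of his result to $k$ linear in $n$.

We consider suspensions of trees. Throughout, $T$ is a tree on $t\ge 2$ vertices with color classes $A$ and $B$, where $|A|=k\le \ell=|B|$. It is \emph{balanced} if $\ell\le k+1$. Put
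\[
f(n,k)=\max\left\{n_0n_1+\left\lfloor\frac{(k-1)n_0}{2}\right\rfloor: n_0+n_1=n\right\}.
\]

\begin{Theorem}[Zhu, Wang, Zhang and Zhang \cite{ZWZZ}]\label{old}
Suppose that $T$ is balanced and that all its subtrees satisfy the Erd\H{o}s--S\'os Conjecture. Then $\ex(n,\widehat T)\le f(n,k)$ for $n\ge4(4k)^6$, with equality for infinitely many $n$.
\end{Theorem}

\begin{Conjecture}[\cite{ZWZZ}]\label{conj}
Every tree $T$ satisfies $\ex(n,\widehat T)\le f(n,k)$ for all large $n$.
\end{Conjecture}

The Erd\H{o}s--S\'os Conjecture was proved in 2026 by GPT-6 Astra; proofs are presented by Riordan and Scott \cite{RS} and by Wood \cite{Wood}.

\begin{Theorem}[Erd\H{o}s--S\'os Theorem]\label{ES}
For $s\ge2$, a graph of average degree greater than $s-2$ contains every tree on $s$ vertices.
\end{Theorem}

Hence Theorem \ref{old} is now unconditional, as noted in \cite{CLSWY}. Two restrictions remain in it, one on $n$ and one on the color classes. Our main result reduces the first to its correct order of magnitude.

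\begin{Theorem}\label{main}
There is an absolute constant $C$ such that every balanced tree $T$ satisfies
\begin{equation}\label{eq:main}
\ex(n,\widehat T)\le f(n,k)\qquad\text{for all } n\ge Ck.
\end{equation}
Equality holds for infinitely many $n$. If $T$ has a matching of size $k$, for instance if $T$ is a path, then equality holds for all $n\ge Ck$.
\end{Theorem}

A linear lower bound on $n$ is necessary, since for $k\ge2$ the graph $K_{2k}$ is $\widehat T$-free and has more than $f(2k,k)$ edges. The second restriction cannot be relaxed at all, and so Conjecture \ref{conj} is false.

\begin{Theorem}\label{counter}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] For every $\ell\ge k+2$, some tree $T$ with color classes of sizes $k,\ell$ has $\ex(n,\widehat T)>f(n,k)$ for infinitely many $n$.
\item[(ii)] For every $\ell\ge 2k$, some such tree has $\ex(n,\widehat T)\ge f(n,k)+n/4-O(k^2)$.
\item[(iii)] For every $\ell\ge k^2$, some such tree has $\ex(n,\widehat T)\ge n^2/4+(k-1)n/2$ whenever $2k\mid n$.
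\end{enumerate}
\end{Theorem}

The linear term in (iii) is twice the conjectured one. No tree does better.

\begin{Theorem}\label{all}
There is an absolute constant $C$ such that every tree $T$ satisfies $\ex(n,\widehat T)\le n^2/4+(k-1)n/2$ for all $n\ge C|T|$.
\end{Theorem}

Since $\widehat T\subseteq K_{1,k,\ell}$, this inequality follows for sufficiently large $n$ from a theorem of Erd\H{o}s and Simonovits \cite{ErSi}. What is new here is the range of $n$ and the fact that trees attain the bound.

We keep the basic plan of \cite{ZWZZ}. We pass to an almost complete bipartite graph, place the apex and an independent set $I$ of $T$ in one part, and place $T-I$ in the other. When $n=O(k)$, however, $k$ vertices of one part need not have a common neighbor, and error terms of order $k^2$ exceed $n$. We therefore charge our losses to the missing edges between the parts, and we decompose $T$ with room to spare.

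Section 2 contains the constructions and proves Theorem \ref{counter}. Section 3 gives three lemmas on trees. Theorems \ref{main} and \ref{all} are proved in Section 4.

\section{Some notation and the extremal graphs}
We write $|G|$ for the order of $G$ and $G_0\vee G_1$ for the join of $G_0$ and $G_1$. Constants implied by $O(\cdot)$ are absolute. A \emph{centroid} of $T$ is a vertex $c$ such that all components of $T-c$ have order at most $t/2$; every tree has one.

The function $n_0(n-n_0)+(k-1)n_0/2$ is largest at $n_0=n/2+(k-1)/4$. So the maximum defining $f(n,k)$ is attained at some $n_0=n/2+O(k)$. Moreover, if $n_0$ is even and $n=2n_0-\lfloor (k-1)/2\rfloor$, then it is attained at $n_0$. For $k\ge2$ there are thus infinitely many $n$ with an optimal $n_0$ divisible by $2k(k-1)$. We call them \emph{admissible}.

The following constructions come from \cite{ZWZZ}.

\begin{Proposition}\label{lower}
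We have $\ex(n,\widehat T)\ge f(n,k)$ if $k\ge 2$ and $n$ is admissible, and also if $T$ has a matching of size $k$ and $n\ge 4k$.
\end{Proposition}
\begin{proof}
Take an optimal $n_0$, and join a graph $G_0$ of order $n_0$ to an independent set of size $n_1$. In the first case let $G_0$ be a union of copies of $K_{k-1,k-1}$. In the second let $G_0$ have maximum degree at most $k-1$, exactly $\lfloor (k-1)n_0/2\rfloor$ edges, and components of order between $k$ and $2k-1$. In both cases $G_0$ is $T$-free. The neighborhood of a vertex of $G_0$ is $K_{k-1,n_1}$ in the first case and has no matching of size $k$ in the second, so it is $T$-free too.
\end{proof}

For unbalanced trees one can put edges into both parts.

\begin{Proposition}\label{join}
Let all components of $G_0$ have order at most $k$, and let $\Delta(G_1)\le r$. Suppose that $T$ contains $r+1$ disjoint subtrees of order at least $k+1$, and that $T-S\not\subseteq G_1$ whenever $|S|\le k-1$. Then $G_0\vee G_1$ is $\widehat T$-free.
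\end{Proposition}
\begin{proof}
If the apex is in $G_0$, then at most $k-1$ vertices of $T$ are in $G_0$, and the rest of $T$ lies in $G_1$. If the apex is in $G_1$, then at most $r$ vertices of $T$ are in $G_1$, so one of the subtrees lies in $G_0$. Both are impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{counter}]
Attaching a leaf to a vertex of $A$ increases $\ell$, preserves $k$, and does not decrease $\ex(n,\widehat T)$. So it suffices to treat the least $\ell$ in each part. Let $G_0$ consist of $\lfloor n_0/k\rfloor$ copies of $K_k$ and isolated vertices, $n_0$ vertices in all.

(i) Let $T$ be the path $v_1\cdots v_{2k+1}$ with one extra leaf at $v_2$. Its classes have sizes $k$ and $k+2$. Removing the edge $v_kv_{k+1}$ gives two subtrees of order $k+1$. Any $k-1$ vertices cover at most $2k-2$ of the $2k$ edges of the path. Hence Proposition \ref{join} applies with $r=1$ when $G_1$ has exactly one edge. For large admissible $n$ we obtain a $\widehat T$-free graph with $f(n,k)+1$ edges.

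For the other parts, let $T_r$ be the path $w_1y_1w_2y_2\cdots w_ky_k$ with $r$ extra leaves at each $w_i$. Its classes have sizes $k$ and $(r+1)k$, and it contains $k$ disjoint stars of order $r+2$. So deleting $k-1$ vertices from $T_r$ never gives a subgraph of a graph whose components have order at most $r+1$.

(ii) Removing successive edges of the path cuts off from $T_1$ subtrees of orders $2,3,5,6,8,9,\dots$. One of them has order $k+1$ or $k+2$ (order $3$ if $k=2$), and the rest of $T_1$ then has order at least $k+1$. Apply Proposition \ref{join} with $r=1$, with $n_0$ optimal and with $G_1$ a maximum matching on $n_1$ vertices.

(iii) The $k$ stars in $T_{k-1}$ have order $k+1$. Apply Proposition \ref{join} with $r=k-1$, $n_0=n/2$ and $G_1$ a copy of $G_0$.
\end{proof}

\section{Preliminaries}
We often combine Theorem \ref{ES} with the following observation.
\begin{equation}\label{eq:del}
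\text{Deleting $y<|H|$ vertices lowers the average degree of $H$ by at most $2\Delta(H)y/|H|$.}
\end{equation}
The first two lemmas are variants of the decomposition lemma in \cite{ZWZZ}.

\begin{Lemma}\label{onebig}
Let $T$ be balanced, $k\ge10$ and $2\le a\le k/4$. Then $T$ has an independent set $I$ with $|I|\le a$ such that one component of $T-I$ has order at most $k-a+1$ and all others have order at most $0.7k$.
\end{Lemma}
\begin{proof}
Root $T$ at a centroid $c$. Suppose first that two components of $T-c$ have order greater than $0.7k$. In each, take a deepest vertex whose subtree has order greater than $0.7k$, and let $I$ consist of these two vertices. The component of $T-I$ containing $c$ has order less than $2k+1-1.4k\le0.7k$, and the others have order at most $0.7k$.

Otherwise let $F$ be a largest component of $T-c$, so $|F|\le k$. Take a subtree $F'$ of $F$ of order $\min\{|F|,k-a+1\}$ containing the neighbor of $c$. Let $I$ consist of $c$ and the vertices of $F-F'$ with a neighbor in $F'$. This set is independent, and $|F-F'|\le a-1$ gives the required bounds.
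\end{proof}

\begin{Lemma}\label{slack}
Let $k$ be sufficiently large, and let $T$ be a balanced tree in which no vertex of $B$ is adjacent to more than $0.6k$ leaves. For every integer $1\le j\le k/2$, there is an independent set $I$ with $|I|\le k-j$ such that all components of $T-I$ have order at most $2+0.999(j-1)$.
\end{Lemma}
\begin{proof}
Put $s=1+\lfloor0.999(j-1)\rfloor$, so that we need components of order at most $s+1$. Note that $s\le j\le2s$ and $j-s\le 0.001k+1$. Let $\lambda$ be the number of leaves in $A$.

\medskip\noindent\textbf{Case 1} $\lambda\ge0.9k$.

Group the leaves in $A$ by their neighbor, and take as many as possible, up to $s$, from each group. If no group, exactly one group, or at least two groups have size greater than $s$, we take at least $\lambda$, $s+0.3k$ or $2s$ leaves, respectively. Each of these numbers is at least $j$. Let $I$ be the rest of $A$. The components of $T-I$ are stars of order at most $s+1$.

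\medskip\noindent\textbf{Case 2} $\lambda<0.9k$ and $s\ge2000$.

Root $T$. Repeatedly select a deepest vertex whose remaining subtree has order greater than $s$, and remove that subtree. The selected vertices form a nonempty set $S$ with $|S|\le t/s\le0.0015k$, and all components of $T-S$ have order at most $s$.

Call a component of $T-S$ a \emph{branch} if just one edge joins it to $S$. The end of this edge in the branch is its \emph{root}. Call an edge \emph{exceptional} if it meets $S$ and does not meet a branch. Delete the branches and contract each of the $h$ other components. We get a tree on $|S|+h$ vertices whose edges are the exceptional ones. The contracted vertices are independent and have degree at least $2$, so $2h\le|S|+h-1$. Hence there are fewer than $2|S|$ exceptional edges.

The branches have at most $2k$ vertices in total. Choose $X\in\{A,B\}$ so that the branches with root in $X$ have at most $k$ vertices in total, and let $p$ be their number. We claim that $p\le0.98k$. Otherwise more than $0.96k$ of them are single vertices, that is, leaves of $T$ in $X$ with a neighbor in $S$. Since $\lambda<0.9k$, this forces $X=B$. Summing the degrees in $A$ then gives $2k\ge0.96k+2(k-|S|)-\lambda$, again contradicting $\lambda<0.9k$.

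Set aside the $\lfloor ps/k\rfloor$ smallest of these $p$ branches. Together they have at most $s$ vertices. Let $I\subseteq X$ consist of the roots of the others, the set $S\cap X$, and the ends in $X$ of the exceptional edges. A component of $T-I$ either lies in a component of $T-S$, or consists of one vertex of $S\setminus X$ and some branches that were set aside. So its order is at most $s+1$. Since $s\le k/2$,
\[
|I|\le p\left(1-\frac sk\right)+1+3|S|\le0.98(k-s)+1+0.0045k\le k-s-0.005k\le k-j.
\]

\noindent\textbf{Case 3} $\lambda<0.9k$ and $s<2000$.

Now $j<4000$, and we make all components of $T-I$ have order at most $2$. If $A$ contains $j$ leaves with distinct neighbors, let $I$ be the rest of $A$. If $B$ contains $j+1$ leaves with distinct neighbors, let $I$ be the rest of $B$.

Otherwise the set $L$ of neighbors of leaves has size less than $2j$. Deleting the leaves of $T$ gives a tree $T'$ of order greater than $0.1k$. Its leaves lie in $L$, so it has fewer than $2j$ vertices of degree at least $3$. Removing these vertices and $L$ splits $T'$ into fewer than $4j$ paths, all of whose vertices have degree $2$ in $T$. As $k$ is large, one of them contains a path $v_1\cdots v_{6j+1}$ with $v_1\in A$. Obtain $I$ from $A$ by replacing $v_{6i+3}$ and $v_{6i+5}$ with $v_{6i+4}$ for each $0\le i<j$.
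\end{proof}

The last lemma deals with one configuration in which there is no room to spare. We separate hosts with many almost complete subgraphs from the others, in the spirit of \cite{HRSW}. The exchange step in Case 1 is a rooted form of the packing theorem of Brandt \cite{Brandt}.

\begin{Lemma}\label{regular}
There is an absolute constant $C_1$ such that the following holds for all sufficiently large $k$. Let every vertex of $A$ have degree $2$ in $T$, and let $c$ be a centroid of $T$. Let $G$ have $n\ge C_1k$ vertices, all of degree $k-1$ except possibly one of degree $k-2$. Then $T-c\subseteq G$.
\end{Lemma}
\begin{proof}
Choose constants $1\gg\delta\gg\theta\gg\eta\gg1/C_1$, each sufficiently small in terms of the preceding ones. Here $t=2k+1$. Let $F_1,F_2$ be the two largest components of $T-c$. They have order at most $k$. The others have order at most $2k/3$, so they can be embedded last by \eqref{eq:del} and Theorem \ref{ES}. It suffices to find disjoint copies of $F_1$ and $F_2$.

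Root $F_i$ at the neighbor of $c$. Each vertex of $A$ in $F_i$ has exactly one child. So $F_i$ grows from a vertex or an edge by repeatedly attaching a path $uwu'$, where $u\in B$ is old and $w\in A$, $u'\in B$ are new. Continuing this growth, we may assume that $|F_i|\in\{k-1,k\}$. Then $F_i$ has at most $k/2+2$ leaves.

Call an edge of $G$ \emph{loose} if its ends have at most $(1-\delta)k$ common neighbors. Call a vertex \emph{dense} if it lies in fewer than $\delta k$ loose edges.

\medskip\noindent\textbf{Case 1} There are more than $300k$ dense vertices.

For a dense vertex $z$, let $Q$ be the set of vertices joined to $z$ by edges that are not loose. Then $(1-2\delta)k\le|Q|<k$, and each vertex of $Q$ has at least $(1-2\delta)k$ neighbors in $Q$. Let $Q'$ and $Q''$ be the sets of vertices with at least $0.9k$ and at least $0.04k$ neighbors in $Q$, respectively. Then $Q\subseteq Q'\subseteq Q''$. At most $2\delta k^2$ edges leave $Q$, so $|Q''\setminus Q|\le50\delta k$.

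If the sets $Q'$ of two dense vertices meet, those vertices have at least $0.8k$ common neighbors. A given vertex has that many common neighbors with at most $1.25k$ vertices. Hence we can choose $200$ triples $Q_i,Q_i',Q_i''$ such that the sets $Q_i'$ are disjoint and contain only vertices of degree $k-1$. Each vertex lies in at most $25$ of the sets $Q_i''$.

Put $s_i=\max\{0,k-|Q_i'|\}\le2\delta k$. For each $z\in Q_i$ fix a set $R(z)$ of $s_i$ neighbors of $z$ outside $Q_i'$. Choose distinct indices $i,i'$ and vertices $z_i\in Q_i$, $z_{i'}\in Q_{i'}$ uniformly at random. Given $i$ and $z_i$, a fixed vertex lies in $Q_{i'}''\cup N(z_{i'})$ with probability at most $(25+2)/199<1/7$. By Markov's inequality, this set contains more than half of $R(z_i)$ with probability less than $2/7$. The same holds with $i,i'$ exchanged. So, after relabeling, we have $z_1\in Q_1$ and $z_2\in Q_2$ for which
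\[
\Gamma_i=R(z_i)\setminus\bigl(Q''_{3-i}\cup N(z_{3-i})\bigr)\quad\text{satisfies}\quad|\Gamma_i|\ge\lceil s_i/2\rceil\qquad(i=1,2).
\]
The sets $\Gamma_1,\Gamma_2,Q_1',Q_2'$ are disjoint. A vertex that lies in $\Gamma_1\cup\Gamma_2$ or outside $Q_1''\cup Q_2''$ has fewer than $0.94k$ neighbors in $Q_1\cup Q_2$. Hence it has at least $0.05k$ neighbors outside $Q_1''\cup Q_2''$.

Let $u_i$ be a deepest vertex of $B$ in $F_i$ with at least $s_i$ proper descendants. The subtree at each child of $u_i$ has order between $2$ and $s_i+1$. Take a minimal family of these subtrees with total order at least $s_i$. It has at most $\lceil s_i/2\rceil$ members and total order at most $2s_i$. For $i=1,2$, map $u_i$ to $z_i$ and the roots of these subtrees into $\Gamma_i$. Then embed their other vertices greedily outside $Q_1''\cup Q_2''$.

The rest of $F_i$ is a tree of order at most $|Q_i'|$. We embed it in $Q_i'$ one vertex at a time, starting from $u_i$. Suppose that $\varphi$ is the current embedding of a subtree in $Q_i'$, that the next vertex is to be attached at $p$, and that $\varphi(p)$ has no unused neighbor in $Q_i'$. Then at least $0.9k$ vertices are mapped into $N(\varphi(p))$. Take an unused $v\in Q_i'$, and let $S$ be the set of vertices of the subtree whose images are not adjacent to $v$. We have $|S|\le|Q_i'|-0.9k\le0.11k$. By the bound on the number of leaves, the degrees in $F_i$ of the vertices of $S$ sum to at most $2|S|+k/2+2<0.8k$. So some $w\ne u_i$ has $\varphi(w)\in N(\varphi(p))$ and has no neighbor in $S$. Move $w$ to $v$, and map the new vertex to the old image of $w$. This completes Case 1.

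\medskip\noindent\textbf{Case 2} There are at most $300k$ dense vertices.

By Theorem \ref{ES}, $G$ contains a copy of $F_1$, say on the set $U$. If $n\ge k^3$, then $G-U$ has average degree greater than $k-2$ and contains $F_2$. So assume $n<k^3$.

Start with $U$ and the dense vertices, and repeatedly add a vertex having at least $0.55k$ neighbors in the current set. Each step lowers the number of edges leaving the set by at least $0.1k$, so the final set $X_1$ has size $O(k)$. Every vertex outside $X_1$ has at least $0.4k$ neighbors outside $X_1$. For $i=1,2$, obtain $X_{i+1}$ from $X_i$ by adding all vertices with at least $\eta k$ neighbors in $X_i$. Then $|X_3|=O(k/\eta^2)$.

Form a set $R$ by including each vertex independently with probability $\theta$. By Chernoff's bound and $n<k^3$, we can fix $R$ so that every vertex has at most $1.5\theta k$ neighbors in $R$, and every vertex that is not dense sends at least $\theta\delta k/2$ loose edges to $R$. Then $|R|\le n/2$, and by \eqref{eq:del} the graph $G-R-X_3$ has average degree at least $(1-2\theta)k$. Let $F'$ be the last tree of order at most $(1-2\theta)k$ in the growth of $F_2$. By Theorem \ref{ES}, $G-R-X_3$ contains a copy of $F'$, say on the set $U'$. At most $2\theta k+2$ vertices of $F_2$ remain.

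Let $E$ be the set of vertices in $X_2$ with at least $0.1k$ neighbors in $U'$. Since $U'\cap X_3=\emptyset$, we have $|E|\le10\eta k$. We extend the embedding inside $\Omega=V(G)\setminus(X_1\cup E)$, which contains $U'$ and avoids $U$. Observe that
\begin{enumerate}
\item[(a)] a vertex of $\Omega\cap X_2$ has at least $0.2k$ neighbors in $\Omega\setminus U'$;
\item[(b)] a vertex of $\Omega\setminus X_2$ has at most $11\eta k$ neighbors outside $\Omega$.
\end{enumerate}
Call a vertex of $\Omega$ \emph{crowded} if it has at least $(1-\delta/3)k$ neighbors in $U'$. By (a) and (b), an uncrowded vertex of $\Omega$ has at least $\delta k/4$ neighbors in $\Omega\setminus U'$. A crowded vertex is not dense and is not in $X_2$, and no loose edge joins two crowded vertices. So by (b) and the choice of $R$, a crowded vertex has at least $\theta\delta k/3$ uncrowded neighbors in $\Omega\setminus U'$.

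Put $b=\lfloor\theta\delta k/10\rfloor$. Embed the next $b$ paths $uwu'$ in the growth of $F_2$ as follows, always using unused vertices of $\Omega$. If the image of $u$ is uncrowded, map $w$ to a uniformly random neighbor of it, and then map $u'$ to any neighbor of the image of $w$. If the image of $u$ is crowded, map $w$ to an uncrowded neighbor of it, and then map $u'$ to a uniformly random neighbor of the image of $w$. All steps are possible because $2b<\theta\delta k/3$. Each of the $b$ random choices is made from at least $\delta k/5$ vertices outside $U'$.

Let $W$ be the set of vertices with at least $(1-3\theta)k$ neighbors in $U'$, so $|W|\le2k$. For $q\in W$, each random choice lies in $N(q)$ with probability at most $15\theta/\delta\le1/4$, whatever the earlier choices were. By Chernoff's bound and a union bound, we can make the choices so that, for every $q\in W$, at least $b/2$ used vertices lie outside $N(q)$.

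Now finish greedily in $\Omega$. Suppose that we need an unused neighbor of $v$. If $v\in X_2$, it exists by (a). Otherwise $v$ has at least $k-2-11\eta k$ neighbors in $\Omega$. At most $k-b/2$ of them are used if $v\in W$, and at most $(1-\theta)k+2$ are used if $v\notin W$. Since $\eta\ll\theta\delta$, one is still free.
\end{proof}

\section{The proof of main result}
Both upper bounds reduce to a statement about almost complete bipartite graphs.

\begin{Lemma}\label{key}
There are absolute constants $\eps_0>0$ and $k_0$ with the following property. Put $D=50t$, and let $G$ be a $\widehat T$-free graph of order $n\ge D/\eps_0$. Suppose that $V(G)=V_0\cup V_1$ is a partition with $|V_0|,|V_1|\ge n/3$, in which each vertex has at most $D$ neighbors in its own part and at most $D$ non-neighbors in the other part. Then
\begin{enumerate}
\item[(i)] $e(G)\le n^2/4+(k-1)n/2$;
\item[(ii)] if $T$ is balanced and $k\ge k_0$, then $e(G)\le f(n,k)$.
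\end{enumerate}
\end{Lemma}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{all} using Lemma \ref{key}]
The statements on equality follow from \eqref{eq:main} and Proposition \ref{lower}. For $k<k_0$, inequality \eqref{eq:main} follows from Theorems \ref{old} and \ref{ES} once $C\ge4(4k_0)^6$. So in Theorem \ref{main} we may assume $k\ge k_0$.

Let $h(n)$ be the upper bound to be proved. In both theorems $h(m)\ge\lfloor m^2/4\rfloor$ and $h(m)-h(m-1)\ge(m-1)/2$. For $f$, the latter is seen by adding a vertex to the smaller part. Suppose that $G$ is $\widehat T$-free and $e(G)>h(n)$, where $n/t$ is a sufficiently large number.

By Theorem \ref{ES}, each neighborhood in a $\widehat T$-free graph has average degree at most $t$. If such a graph has $m$ vertices and $e$ edges, counting triangles gives
\[
\frac{4e^2}{m}-me\le\sum_{uv\in E}\bigl(d(u)+d(v)-m\bigr)\le\sum_ve(N(v))\le te,
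\]
so $e\le m^2/4+tm/4$. Repeatedly delete from $G$ a vertex of degree less than $m/2-t$, where $m$ is the current order. Each deletion raises the excess of the number of edges over $h(m)$ by at least $t-1/2$. By the bound just proved, the process stops before $m\le n/2$. After renaming, we may therefore assume that $G$ has minimum degree at least $n/2-t$, and still $e(G)>h(n)$. In particular $e(G)\ge n^2/4$.

Take a vertex $v$ and a vertex $w\in N(v)$ with at most $t$ neighbors in $N(v)$. Then $N(w)$ contains all but at most $3t$ vertices outside $N(v)$. So at most $tn/2+tn/2+3tn=4tn$ edges lie inside $N(v)$ or inside its complement. Let $V_0\cup V_1$ be a maximum cut. At most $4tn$ edges lie inside its parts, and hence at most $4tn$ pairs between the parts are non-edges.

Let a vertex have $p$ neighbors in its own part and $q$ in the other. Then $q\ge p$, so $q\ge n/5$. Its neighborhood spans at least $pq-4tn$ and at most $tn/2$ edges. Thus $p\le23t$ and $q\ge n/2-24t$. It follows that both parts have size within $24t$ of $n/2$, and that each vertex has at most $48t$ non-neighbors in the other part. Lemma \ref{key} now gives $e(G)\le h(n)$, a contradiction.
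\end{proof}

\noindent\textbf{Proof of Lemma \ref{key}.}
Put $\eps=D/n\le\eps_0$, $n_i=|V_i|$, $G_i=G[V_i]$ and $e_i=e(G_i)$. Let $\alpha$ and $\beta$ be the average degrees of $G_0$ and $G_1$. For a vertex $v$, let $N^*(v)$ be its neighborhood in its own part, and let $m(v)$ be its number of non-neighbors in the other part. Let $M$ be the number of non-edges between the parts, and put $\mu=M/n$. Thus
\[
e(G)=n_0n_1+e_0+e_1-M.
\]

\begin{Claim}\label{embed}
Let $x\in V_i$ and $Z\subseteq N(x)\cap V_{1-i}$. Let $I$ be an independent set of $T$, and let $F$ be a nonempty union of components of $T-I$. The following cannot all hold.
\begin{enumerate}
\item[(a)] Every vertex of $Z$ has at least $|I|$ neighbors in $N^*(x)$.
\item[(b)] $G[Z]$ contains a copy of $F$, which is completely joined to $N^*(x)$ if $F$ is disconnected.
\item[(c)] $G[Z\setminus Y]$ contains each other component of $T-I$ whenever $|Y|\le2D$.
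\end{enumerate}
\end{Claim}
\begin{proof}
Suppose they hold. Root $T$ in $F$ and fix the copy in (b). Embed the vertices of $I$ and the other components of $T-I$ from the root downwards. The parent of a vertex of $I$ is mapped into $Z$, so by (a) that vertex can be mapped to an unused vertex of $N^*(x)$. A component not containing the root is attached to one parent in $I$, with image $p\in N^*(x)$ say. If the component is in $F$, the required edge is present by (b). Otherwise apply (c), where $Y$ consists of the used vertices and the non-neighbors of $p$ in $V_{1-i}$. We obtain a copy of $T$ in $N(x)$, a contradiction.
\end{proof}

For $x\in V_i$ and an integer $a\ge1$, define
\[
\sigma(x)=\sum_{p\in N^*(x)}m(p),\qquad \rho(x)=|N^*(x)|-\frac{\sigma(x)}{\sqrt\eps\,n},
\]
and let $Z_a(x)$ be the set of vertices in $N(x)\cap V_{1-i}$ with at least $a$ neighbors in $N^*(x)$. Since $\sum_{x\in V_i}\sigma(x)\le DM$ and $3\sqrt\eps\le1/10$,
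\begin{equation}\label{eq:rho}
\text{the average of $\rho$ is at least $\alpha-\mu/10$ on $V_0$ and at least $\beta-\mu/10$ on $V_1$.}
\end{equation}

\begin{Claim}\label{robust}
If $x\in V_i$ and $\rho(x)>a-1$, then $|V_{1-i}\setminus Z_a(x)|\le2\sqrt\eps\,n$. Moreover, $\rho(x)\le k-1$ for every $x$.
\end{Claim}
\begin{proof}
A vertex of $V_{1-i}$ with at most $a-1$ neighbors in $N^*(x)$ has more than $\sigma(x)/(\sqrt\eps\,n)$ non-neighbors there. So there are at most $\sqrt\eps\,n$ such vertices. Also $m(x)\le\eps n$, which proves the first statement. If $\rho(x)>k-1$, then $I=A$ and $Z=Z_k(x)$ contradict Claim \ref{embed}, since the components of $T-A$ are single vertices.
\end{proof}

By \eqref{eq:rho} and Claim \ref{robust} we have $\alpha,\beta\le k-1+\mu/10$, and so
\begin{equation}\label{eq:ei}
e_i\le\frac{(k-1)n_i}{2}+\frac M{20}\qquad(i=0,1).
\end{equation}
This proves (i).

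For (ii), suppose that $e(G)>f(n,k)$. Since both sides are integers,
\begin{equation}\label{eq:excess}
e_0+e_1-M>\frac{k-1}{2}\max\{n_0,n_1\},\qquad\text{and hence}\qquad\alpha+\beta>k-1+2\mu.
\end{equation}

\begin{Claim}\label{leaves}
No vertex of $B$ is adjacent to more than $0.6k$ leaves.
\end{Claim}
\begin{proof}
At least $e_in_{1-i}-DM$ triangles have exactly two vertices in $V_i$, and each of them has two edges between the parts. By \eqref{eq:excess}, the sum of $|N(x)\cap N(y)|$ over all edges $xy$ between the parts is therefore at least
\[
2\min\{n_0,n_1\}(e_0+e_1)-4DM>(k-1)n_0n_1.
\]
So for one such edge, the set $Q=N(x)\cap N(y)$ has size at least $k$. Since $Q\subseteq N^*(x)\cup N^*(y)$, we have $|Q|\le2D$, and we may assume that $P=Q\cap N^*(x)$ has size at least $k/2$. Say $x\in V_i$. Let $Z$ be the set of vertices in $(N(x)\cap V_{1-i})\setminus Q$ with at least $0.8|P|\ge0.4k$ neighbors in $P$. Then $y\in Z$, and $Z$ omits at most $8D$ vertices of $V_{1-i}$.

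Suppose that $u\in B$ is adjacent to more than $0.6k$ leaves. Deleting them gives a tree with fewer than $0.4k$ vertices in $A$. Embed this tree greedily, starting with $u\mapsto y$, so that $A$ goes into $P$ and $B$ goes into $Z$. Only vertices of $A$ are mapped into $Q$, and $|Q|\ge k$. So the deleted leaves can be mapped to unused vertices of $Q$. Then $N(x)$ contains $T$, a contradiction.
\end{proof}

By symmetry assume $\alpha\ge\beta$. Let $j$ be the least integer with $\alpha>k-j-1+\mu$. Since $(k-1)/2+\mu<\alpha\le k-1+\mu$, we have $1\le j\le k/2$. The minimality of $j$ and \eqref{eq:excess} give $\beta>j-1+\mu$.

Starting from $G_1$, repeatedly delete all edges at a vertex $v$ whose current degree is positive and at most $m(v)/10$. Let $H$ be the resulting graph on $V_1$. Then
\begin{equation}\label{eq:H}
e(H)\ge e_1-M/10,\qquad m(v)<10\Delta(H)\ \text{ for every non-isolated vertex $v$ of $H$.}
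\end{equation}
In particular, $H$ has average degree at least $\beta-0.6\mu>j-1$, so it has an edge.

\begin{Claim}\label{maxdeg}
We have $\Delta(H)<3000j$.
\end{Claim}
\begin{proof}
Suppose that $r=\Delta(H)\ge3000j$, and put $a=\lfloor r/600\rfloor$. Since $r\le D\le150k$, we have $j\le k/20$, $2\le a\le k/4$ and $a-j\ge r/1000$. Let $y$ have degree $r$ in $H$, and let $Z$ be the set of vertices in $N(y)\cap V_0$ with at least $r/2$ neighbors in $N_H(y)$. By \eqref{eq:H}, $|V_0\setminus Z|\le10r+20r$. So by \eqref{eq:del}, $G[Z]$ has average degree at least
\[
\alpha-180\eps r>k-j-1-r/1000\ge k-a-1.
\]
Likewise, if $|Y|\le2D$, then $G[Z\setminus Y]$ has average degree at least $k-j-1-O(\eps k)\ge0.9k$. Take $I$ from Lemma \ref{onebig}, and let $F$ be the component of order at most $k-a+1$ named there. By Theorem \ref{ES}, these choices contradict Claim \ref{embed} at the vertex $y$.
\end{proof}

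We now distinguish two cases.

\medskip\noindent\textbf{Case 1} $j\ge2$ or $e(H)\ge n/100$.

By \eqref{eq:rho}, some $x\in V_0$ has $\rho(x)>k-j-1$. Put $Z=Z_{k-j}(x)$, and let $|Y|\le2D$. By Claim \ref{robust}, $H[Z\setminus Y]$ arises from $H$ by deleting at most $4\sqrt\eps\,n$ vertices. By Claim \ref{maxdeg} and \eqref{eq:del}, this lowers the average degree by $O(\sqrt\eps\,j)$. The average degree of $H$ exceeds $j-1$ and is at least $1/50$. Hence that of $H[Z\setminus Y]$ exceeds $0.999(j-1)$.

By Theorem \ref{ES}, $G[Z\setminus Y]$ contains every tree of order at most $2+0.999(j-1)$. By Claim \ref{leaves}, Lemma \ref{slack} applies to $T$, and the set $I$ that it provides contradicts Claim \ref{embed}.

\medskip\noindent\textbf{Case 2} $j=1$ and $e(H)<n/100$.

By \eqref{eq:H} we have $\beta\le0.06+0.6\mu$. So by \eqref{eq:excess} and \eqref{eq:rho}, the average of $\rho$ on $V_0$ exceeds $k-1.06$. Since $\rho\le k-1$, at least $0.9n_0$ vertices $x\in V_0$ have $\rho(x)>k-2$.

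Let $W$ be a set of at most four non-isolated vertices of $H$. By \eqref{eq:H} and Claim \ref{maxdeg}, only $O(1)$ vertices of $V_0$ have a non-neighbor in $W$. These vertices and their neighbors in $V_0$ number $O(D)$. So some $x\in V_0$ with $\rho(x)>k-2$ has $\{x\}\cup N^*(x)$ completely joined to $W$. As $|N^*(x)|\ge k-1$, we have $W\subseteq Z_{k-1}(x)$. Claims \ref{embed} and \ref{robust} now give the following.
\begin{quote}
$(*)$ If $I$ is an independent set of $T$ with $|I|\le k-1$, and $T-I$ has one or two edges, then the graph formed by these edges is not a subgraph of $H$.
\end{quote}

If $A$ contained a leaf $w$, then $I=A\setminus\{w\}$ would contradict $(*)$. The degrees in $A$ sum to $t-1\le2k$, so they all equal $2$. Taking $I=A\setminus\{w\}$ for any $w\in A$, we see that $H$ has no two adjacent edges.

Let $u\in B$ be the third vertex of a longest path of $T$, and let $d\ge2$ be its degree. At least $d-1$ neighbors of $u$ are adjacent to leaves. Let $I$ consist of $u$, $d-2$ of these leaves, and $A\setminus N(u)$. Then $I$ is independent, $|I|=k-1$, and $T-I$ has exactly two edges, which are disjoint. By $(*)$, $H$ has no two disjoint edges either. Hence $e(H)=1$.

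Now \eqref{eq:ei}, \eqref{eq:excess} and \eqref{eq:H} give
\[
1\le2(e_0+e_1-M)-(k-1)n_0\le2-1.7M.
\]
Thus $M=0$, $e_1=1$ and $2e_0\ge(k-1)n_0-1$. Since $M=0$, Claim \ref{robust} says that $\Delta(G_0)\le k-1$. So all vertices of $G_0$ have degree $k-1$, except possibly one of degree $k-2$. By Lemma \ref{regular}, $G_0$ contains $T-c$ for a centroid $c$. Let $yy'$ be the edge of $G_1$. Mapping $c$ to $y'$ gives a copy of $T$ in $N(y)$. This contradiction completes the proof. \hfill$\blacksquare$

\section{Concluding Remarks}
$\bullet$ We have not optimized $C$, and we do not describe all extremal graphs in the linear range. Every graph of maximum degree at most $2k-1$ is $\widehat T$-free. For large $k$, such graphs show that \eqref{eq:main} fails whenever $2k\le n\le2.9k$. It would be interesting to find the best constant.

$\bullet$ The proof of Claim \ref{leaves} uses neither balancedness nor $k\ge k_0$. So Conjecture \ref{conj} does hold, already for $n\ge C|T|$, for every tree in which some vertex of the larger color class is adjacent to more than $0.6k$ leaves.

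$\bullet$ Theorems \ref{main} and \ref{counter} show that, for $k\ge 2$, the bound $f(n,k)$ holds for all trees with class sizes $k,\ell$ and all large $n$ if and only if $\ell\le k+1$. We have not determined $\ex(n,\widehat T)$ for each individual unbalanced tree. For $k+2\le\ell<2k$ our examples exceed $f(n,k)$ by just one edge, and we leave open whether $\ex(n,\widehat T)-f(n,k)$ is bounded in terms of $k$ throughout this range.

\end{document}
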